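\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\QI}{QI}
\DeclareMathOperator{\Comm}{Comm}
\DeclareMathOperator{\Homeo}{Homeo}
\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Orb}{\mathcal O}
\newcommand{\C}{\mathcal C}
\newcommand{\T}{\mathcal T}

\title{A short proof of rigidity for surface-by-free groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Farb and Mosher proved that a word hyperbolic extension of a closed
surface group by a nonabelian free group has finite index in its
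quasi-isometry group. They identified the latter with the abstract
commensurator and computed it explicitly. We give a short proof of their
theorem. The quasi-isometries that move all fibers a bounded distance form
a normal subgroup, which acts on the flat plane of a single pseudo-Anosov
map. An elementary argument with rectangles shows that this subgroup
contains the surface group with finite index, and the theorem follows
quickly. The proof does not use hyperbolization of 3-manifolds, pattern
rigidity, unique ergodicity, or singular Solv geometry.
\end{abstract}

\section{Introduction}

Let $\Sigma$ be a closed oriented surface of genus at least $2$, let
$N=\pi_1(\Sigma)$, and let $\Mod(\Sigma)=\Out(N)$ be the mapping class
group, with orientation reversing classes allowed. The preimage in
$\Aut(N)$ of a subgroup $H<\Mod(\Sigma)$ is an extension
$$1\to N\to\Gamma_H\xrightarrow{\ \pi\ }H\to 1 .$$
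When $H$ is free of finite rank, $\Gamma_H$ is word hyperbolic exactly when
$H$ is a \emph{Schottky group} \cite{FM:cc}. The definition is recalled in
\S\ref{s:schottky}.

\subsection*{Statement of results}

Write $\QI(\Gamma)$ for the group of self quasi-isometries of $\Gamma$
modulo bounded distance. Write $\Comm(\Gamma)$ for the group of
isomorphisms between finite index subgroups of $\Gamma$, modulo agreement
on a finite index subgroup. An element of a group \emph{commensurates} a
subgroup if the subgroup and its conjugate intersect with finite index in
both. We reprove the main result of Farb and Mosher
\cite[Theorem~1.3]{FM:sbf}.

\begin{theorem}[Farb--Mosher]\label{t:main}
Let $H<\Mod(\Sigma)$ be a Schottky group of rank at least $2$.
\begin{enumerate}
\item The natural map $\Comm(\Gamma_H)\to\QI(\Gamma_H)$ is an isomorphism.
\item Among the orbifolds covered by $\Sigma$ to which $H$ descends there
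is a smallest one, $\Orb_H$. Let $\C<\Mod(\Orb_H)$ consist of the elements
that commensurate $H$. Then $\QI(\Gamma_H)$ is isomorphic to the preimage
$\Gamma_\C$ of $\C$ in $\Aut(\pi_1\Orb_H)$, which is an extension
$$1\to\pi_1(\Orb_H)\to\Gamma_\C\to\C\to1 .$$
\item $H$ has finite index in $\C$, and $\Gamma_H$ has finite index in
$\QI(\Gamma_H)$.
\end{enumerate}
\end{theorem}

\paragraph{Earlier proofs.}
The proof in \cite{FM:sbf} follows an arbitrary quasi-isometry along every
line in the Cayley tree of $H$. The part of $\Gamma_H$ over each line is
compared with a singular Solv manifold, and the central task is to show
that periodic lines go to periodic lines. This uses Thurston's
hyperbolization of mapping tori, Schwartz's rigidity theorem for patterns
of geodesics \cite{Schwartz}, and Masur's criterion for unique ergodicity.
Mosher \cite{Mosher:fiber,Mosher:notes} extended the computation to fiber
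respecting quasi-isometries of more general extensions. His proof in
\cite{Mosher:fiber} quotes this central step. Dowdall, Durham, Leininger
and Sisto \cite{DDLS} treat extensions of lattice Veech groups, where they
use flat geometry to produce affine maps of a fiber.

\subsection*{Outline of the proof of Theorem \ref{t:main}}

Put $\Gamma=\Gamma_H$ and $Q=\QI(\Gamma)$. In \S\ref{s:coarse} we show that
quasi-isometries respect the cosets of $N$, and that $Q$ acts faithfully on
the circle $\partial N$. Instead of asking where a quasi-isometry sends a
periodic line, we pass to the normal subgroup
$$K=\bigl\{[f]\in Q : \sup\nolimits_{x\in\Gamma} d(\pi f(x),\pi x)<\infty\bigr\},$$
which does not move the lines at all. It is then enough to consider one
pseudo-Anosov element $\phi\in H$ and its mapping torus group
$\Gamma_\phi$. In \S\ref{s:plane} we show that $\Gamma_\phi$ has finite
index in the group of all circle homeomorphisms preserving the two
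foliations of $\phi$. In \S\ref{s:kernel} we show that $K$ preserves these
foliations. Hence $N$ has finite index in $K$.

This puts $Q$ inside $\Aut(K)$, so every quasi-isometry is algebraic. The
theorem is deduced in \S\ref{s:end}, where $K$ turns out to be
$\pi_1(\Orb_H)$.

\paragraph{Sources of the ideas.}
The simplification comes from the reduction to $K$. Most of the individual
tools have precedents. The action on the circle, the principle that
quasi-isometries detect stable and unstable foliations, and the
cocompactness argument of Lemma~\ref{l:schottky} come from \cite{FM:sbf}.
Proposition~\ref{p:fibers} is a case of \cite[Theorem~7.7]{FM:abc}. Our
proof of it is a cohomological version of an argument of Whyte explained in
\cite{Mosher:notes}; compare \cite{Margolis}. The passage from the circle
to the plane is familiar, and is treated in general in \cite{BBM}.
Singularity-free rectangles are the basis of Gu\'eritaud's construction
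\cite{Gueritaud} of Agol's veering triangulation \cite{Agol}. Through that
construction, Frankel, Schleimer and Segerman obtain the analogue of
Proposition~\ref{p:rigid} for the surface punctured at its singularities;
see \cite{FSS} and the discussion in \cite[\S2]{SS}. We prove all these
steps directly, and no triangulation is needed.

\section{Preliminaries}

We use standard facts about hyperbolic and CAT(0) spaces from \cite{BH},
and about pseudo-Anosov maps from \cite{FLP}. An \emph{$L$-quasi-isometry}
is one whose multiplicative and additive constants are at most $L$.

\subsection{The circle}

Let $S^1=\partial N$. Each quasi-isometry of $N$ extends to a homeomorphism
of $S^1$. Two $L$-quasi-isometries with the same extension are at a
distance bounded in terms of $L$.

The group $N$ acts faithfully on $S^1$, and the attracting fixed points of
its nontrivial elements are dense. A homeomorphism that commutes with a
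power of such an element fixes its attracting point. Therefore:
\begin{equation}\label{e:cent}
\text{\emph{finite index subgroups of $N$ have trivial centralizer in
$\Homeo(S^1)$.}}
\end{equation}
Suppose that $M<\Homeo(S^1)$ contains $N$ with finite index. An
automorphism of $M$ restricts to a commensuration of $N$, and so has a
boundary map. By \eqref{e:cent}, this map is the unique homeomorphism that
induces the automorphism by conjugation. We may thus identify $\Aut(M)$
with the normalizer of $M$ in $\Homeo(S^1)$. In particular
$\Gamma<\Aut(N)<\Homeo(S^1)$.

\subsection{Schottky groups}\label{s:schottky}

The group $\Mod(\Sigma)$ acts properly discontinuously on Teichm\"uller
space $\T$. A pseudo-Anosov class has a unique invariant geodesic in $\T$,
its \emph{axis}, which it shares with its nontrivial powers.

Let $H$ be a finite rank free group whose nontrivial elements are
pseudo-Anosov. It is a \emph{Schottky group} if $\partial H$ embeds
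equivariantly in Thurston's boundary of $\T$, any two points of the image
are joined by a Teichm\"uller geodesic, and $H$ acts cocompactly on the
union of these geodesics \cite{FM:cc,FM:sbf}. The geodesic joining the two
fixed points of an element of $H$ is its axis. So there is a compact set
$D\subset\T$ such that all axes of elements of $H$ lie in $H\cdot D$.

\begin{lemma}\label{l:schottky}
Let $H$ be a Schottky group and $1\ne\phi\in H$. The classes
$c\in\Mod(\Sigma)$ such that $c\phi^jc^{-1}\in H$ for some $j\ge1$ lie in
finitely many cosets $Hc$.
\end{lemma}

\begin{proof}
Fix a point $x$ on the axis of $\phi$. Then $cx$ is on the axis of
$c\phi^jc^{-1}$, so $hcx\in D$ for some $h\in H$. Only finitely many
mapping classes move $x$ into $D$.
\end{proof}

\subsection{Descent to orbifolds}\label{s:orbifolds}

Let $\Sigma\to\Orb$ be a finite orbifold covering. Then $M=\pi_1(\Orb)$ is
a subgroup of $\Homeo(S^1)$ containing $N$ with finite index. As in
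\cite{FM:sbf,Mosher:fiber}, we use the Dehn--Nielsen--Baer identification
$\Mod(\Orb)=\Out(M)$. In these terms, $H$ \emph{descends} to $\Orb$ if the
automorphisms of $N$ in $\Gamma$ extend to $M$, that is, if $\Gamma$
normalizes $M$. Since $H$ is torsion free we have $M\cap\Gamma=N$, so the
descended group $M\Gamma/M<\Mod(\Orb)$ is a copy of $H$. The smallest
orbifold to which $H$ descends, if there is one, corresponds to the largest
such $M$.

The descended group is automatically Schottky. Indeed, the Schottky
condition is equivalent to quasiconvexity of orbits
\cite[Theorem~1.1]{FM:cc}, and the Teichm\"uller space of $\Orb$ is a
totally geodesic $H$-invariant subspace of $\T$.

\section{The coarse topology of $\Gamma$}\label{s:coarse}

From now on $H$ is a Schottky group of rank at least $2$. Give $H$ the word
metric of a free basis. Generate $\Gamma$ by lifts of this basis together
with a finite generating set of $N$. We call the cosets of $N$
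\emph{fibers}. The distance from a point $y$ to the fiber $xN$ is
$d(\pi y,\pi x)$.

\subsection{Fibers are respected}

\begin{proposition}[Fibers respected]\label{p:fibers}
For each $L$ there is an $A$ such that every $L$-quasi-isometry of $\Gamma$
maps each fiber into the $A$-neighborhood of a fiber.
\end{proposition}

\begin{proof}
Let $Y$ be the universal cover of the $\Sigma$-bundle over a rose with
monodromy $H$. It is a plane bundle $\pi\colon Y\to T$ over the Cayley tree
of $H$, and so is homeomorphic to $\R^2\times T$. Give $Y$ an invariant
triangulation, and an invariant path metric for which $\pi$ is
$1$-Lipschitz. Using an orbit map, we regard the given map $f$ as a
quasi-isometry of $Y$, with coarse inverse $g$. We must bound
$d(\pi f(x),\pi f(x'))$ when $x,x'$ lie over the same vertex.

The complex $Y$ is contractible and $\Gamma$ acts cocompactly. By induction
over skeleta we may therefore make $f$ and $g$ continuous, moving them a
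distance bounded in terms of $L$, and find bounded homotopies from $fg$ and
$gf$ to the identity. So $g$ is a proper homotopy equivalence.

We use compactly supported cohomology with coefficients in $\Z/2$. A class
in $H^3_c(Y)$ is \emph{carried} by an open set $V$ if it comes from
$H^3_c(V)$. The K\"unneth formula gives $H^3_c(\pi^{-1}U)=H^1_c(U)$,
naturally in the open set $U\subset T$. The group $H^1_c(T)$ consists of
finitely supported $1$-cochains modulo coboundaries of finitely supported
$0$-cochains.

Let $e$ be an open edge at $\pi(x)$, and let $c$ be the class of its
indicator cochain. Both sides of $e$ are infinite, so $c\ne0$. The class
$c$ is carried by $\pi^{-1}(e)\cong\R^3$, and hence by every nonempty open
subset of $\pi^{-1}(e)$. In particular it is carried by each of the unit
balls about $x$ and $x'$. So $g^*c\neq0$ is carried by each of the balls of
radius $r=r(L)$ about $f(x)$ and $f(x')$. In $T$, it is therefore
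represented by cochains $a$ and $a'$ supported in the $(r+1)$-balls $B$ and
$B'$ about $\pi f(x)$ and $\pi f(x')$. Write $a-a'=\delta u$ with $u$
finitely supported.

If $d(\pi f(x),\pi f(x'))>2r+3$, some vertex $v\notin B\cup B'$ separates
$B$ from $B'$. As $H$ has rank at least $2$, there is a third component of
$T-v$. It is infinite and $\delta u$ vanishes on its edges, so $u(v)=0$.
Let $u_1$ equal $u$ on the component containing $B$, and $0$ elsewhere.
Then $a=\delta u_1$, contradicting $g^*c\ne0$.
\end{proof}

It follows that the subgroup $K$ defined in the introduction is normal in
$Q$. Indeed, if $[k]\in K$ and $f$ has coarse inverse $g$, then $kg(x)$ is
boundedly close to the fiber through $g(x)$. So $fkg(x)$ is boundedly close
to the fiber through $x$.

\subsection{The action on the circle}

Let $f$ be an $L$-quasi-isometry of $\Gamma$. Follow $f|_N$ by a closest
point projection to get $f_N\colon N\to N$. By Proposition~\ref{p:fibers},
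the projection moves points of $f(N)$ a bounded distance. Points of $N$
that are a bounded distance apart in $\Gamma$ are a bounded distance apart
in $N$. Hence $f_N$ is coarsely Lipschitz, and a coarse inverse of $f$
gives one for $f_N$. Thus
\begin{equation}\label{e:unif}
\text{\emph{$f_N$ is a quasi-isometry of $N$ with constants depending only
on $L$ and $d(f(1),N)$.}}
\end{equation}
Let $\partial f$ be the boundary map of $f_N$. This defines a homomorphism
$\partial\colon Q\to\Homeo(S^1)$. Left multiplication by $\gamma\in\Gamma$
is a bounded distance from conjugation by $\gamma$, so its boundary map is
$\gamma\in\Aut(N)$.

\begin{lemma}[Finiteness]\label{l:finite}
If $f$ is a quasi-isometry of $\Gamma$ and $q=\partial f$ lies in
$\Aut(N)$, then the set $\{f(\gamma)^{-1}q\gamma:\gamma\in\Gamma\}\subset
\Aut(N)$ is finite.
\end{lemma}

\begin{proof}
The automorphism $\beta=f(\gamma)^{-1}q\gamma$ is the boundary map of
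$x\mapsto f(\gamma)^{-1}f(\gamma x)$, which fixes $1$ and has the same
constants as $f$. By \eqref{e:unif}, $\beta$ is the boundary map of a
quasi-isometry $u$ of $N$ that fixes $1$ and has constants independent of
$\gamma$.

For a generator $s$ of $N$, the maps $x\mapsto u(sx)$ and
$x\mapsto\beta(s)u(x)$ both have boundary map $\beta s=\beta(s)\beta$, so
they are uniformly close. Taking $x=1$ shows that $\beta(s)$ is uniformly
close to $u(s)$, which has bounded length. This leaves finitely many
possibilities for $\beta$.
\end{proof}

\begin{corollary}
The homomorphism $\partial\colon Q\to\Homeo(S^1)$ is injective.
\end{corollary}

\begin{proof}
If $\partial f=1$ then $f(\gamma)^{-1}\gamma$ takes finitely many values.
So $f$ is a bounded distance from the identity.
\end{proof}

We now regard $\Gamma$, $K$ and $Q$ as subgroups of $\Homeo(S^1)$. A
nontrivial element of $H$ has unbounded displacement on the tree $T$, so
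\begin{equation}\label{e:KGamma}
K\cap\Gamma=N .
\end{equation}

\section{The plane of a pseudo-Anosov map}\label{s:plane}

Fix $1\ne\phi\in H$ and a lift $\Phi\in\Gamma$, and put
$\Gamma_\phi=\langle N,\Phi\rangle$. Let $X$ be the universal cover of
$\Sigma$ with the singular Euclidean metric of $\phi$. It carries a
horizontal and a vertical foliation. The singular points have at least
three prongs, and form a nonempty set which is finite modulo $N$. The
element $\Phi$ acts affinely on $X$, dividing horizontal lengths by some
$\lambda>1$ and multiplying vertical lengths by $\lambda$.

The space $X$ is CAT(0) and Gromov hyperbolic, and $X\cup S^1$ is a closed
disc. Each point of $X$ is joined to each point of $S^1$ by exactly one
geodesic ray. The geodesics are the concatenations of straight segments
that meet at angles at least $\pi$ on both sides. Consequently $\Phi$ takes
geodesics to geodesics.

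No leaf segment joins two singular points, since powers of $\Phi$ would
make it arbitrarily short. So a leaf is either a geodesic line with no
singular point, called \emph{regular}, or a union of at least three rays
from one singular point, any two of which form a geodesic line. Leaves are
convex, so a horizontal and a vertical leaf meet at most once. Only
countably many leaves are singular.

Let $\partial\ell\subset S^1$ be the finite set of endpoints of a leaf
$\ell$. Let $G<\Homeo(S^1)$ be the group of homeomorphisms that permute the
sets $\partial\ell$ for $\ell$ horizontal, and also permute those for
$\ell$ vertical. This section proves the following.

\begin{proposition}[Rigidity of the plane]\label{p:rigid}
The group $\Gamma_\phi$ has finite index in $G$.
\end{proposition}

\subsection{Rectangles}

A \emph{rectangle} is an open Euclidean rectangle in $X$ with horizontal
and vertical sides. It contains no singular point, though its boundary may.
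A \emph{segment} is a bounded open interval in a leaf, containing no
singular point.

\begin{lemma}[Rectangles]\label{l:rect}
\leavevmode
\begin{enumerate}
\item Every rectangle is taken by a power of $\Phi$ to a rectangle of
uniformly bounded diameter.
\item On each side of a segment $J$ there is a largest rectangle $R_J$ with
base $J$. The open side of $R_J$ opposite $J$ contains exactly one singular
point.
\end{enumerate}
\end{lemma}

\begin{proof}
A power of $\Phi$ brings the ratio of the sides into
$[\lambda^{-1},\lambda]$. Every point of $X$ is within a fixed distance of
a singular point. This bounds the shorter side, and so both sides, proving
(1).

Since $\Phi$ preserves area, rectangles have bounded area. Now slide $J$
perpendicularly to itself. The singular set is discrete, so this sweeps out
rectangles until the segment first meets a singular point. By the area
bound it does meet one. It meets only one, because a leaf has at most one
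singular point.
\end{proof}

\subsection{From the circle to the plane}

\begin{lemma}\label{l:disjoint}
Distinct leaves of the same foliation have no common endpoint.
\end{lemma}

\begin{proof}
Suppose that horizontal leaves $\ell\ne\ell'$ share an endpoint $\xi$. A
geodesic from $\ell$ to $\ell'$ has a nonhorizontal straight piece. The
regular horizontal leaves crossing this piece separate $\ell$ from $\ell'$,
so they also end at $\xi$. Choose two of them joined by a vertical segment
$J$, and take $R_J$ on the side facing $\xi$. Its far side contains a
singular point $z$, which lies between the two leaves.

At most one horizontal ray from $z$ meets $J$. The others are trapped
between the two leaves and so end at $\xi$. There are at least two of them,
contradicting uniqueness of the ray from $z$ to $\xi$. The vertical case is
the same.
\end{proof}

\begin{lemma}[Action on the plane]\label{l:action}
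The action of $\Gamma_\phi$ on $X$ extends to a faithful action of $G$ by
homeomorphisms preserving each foliation.
\end{lemma}

\begin{proof}
By Lemma~\ref{l:disjoint}, an element $g\in G$ permutes the leaves of each
foliation by the rule $\partial(g\ell)=g(\partial\ell)$. Call the
components of $X-\ell$ the \emph{sectors} of $\ell$. They correspond to the
open arcs of $S^1-\partial\ell$. A vertical leaf $m$ meets a horizontal
leaf $\ell$ if and only if $\partial m$ meets at least two of these arcs.
So $g(\ell\cap m)=g\ell\cap gm$ defines an action of $G$ on the set $X$,
and this action extends that of $\Gamma_\phi$.

A point lies in a given sector of $\ell$ if and only if its leaf in the
same foliation has endpoints in the corresponding arc. Hence $g$ permutes
the sectors. Every point has arbitrarily small polygonal neighborhoods cut
out by regular leaves, and these are finite intersections of sectors. So
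$g$ acts as a homeomorphism.

If $g$ acts trivially then it preserves every sector, and so fixes the
endpoints of every singular leaf. These are dense in $S^1$, so $g=1$.
\end{proof}

In particular $G$ permutes the singular points, the segments, and the
rectangles.

\subsection{Proof of Proposition \ref{p:rigid}}

The main point is that the singular points leave no room for a
homeomorphism to slide along a leaf.

\begin{lemma}[No sliding]\label{l:slide}
If $g\in G$ preserves the orientation of $X$ and fixes both ends of a
segment $I$, then $g=1$.
\end{lemma}

\begin{proof}
We first show that $g$ fixes $I$ pointwise. Otherwise let $J$ be a
component of the set of points of $I$ moved by $g$. Then $g$ preserves $J$
and each side of $J$, so it preserves $R_J$. It therefore fixes the
singular point on the far side of $R_J$. So it fixes the foot of the
perpendicular from that point to $J$, which is a contradiction.

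Next let $m$ be a regular leaf crossing $I$ at a point $x$. For any segment
$J\subset I$ containing $x$, the map $g$ preserves both $m$ and the far
side of $R_J$. It fixes their intersection point $y$, and so by the first
paragraph it fixes $[x,y]$ pointwise. Since $m$ is regular, the height of
$R_J$ tends to infinity as $J$ shrinks to $x$. This applies on both sides
of $I$, so $g$ fixes $m$ pointwise.

The same argument shows that a regular leaf crossing a pointwise fixed leaf
is pointwise fixed. Any two regular leaves are joined by a finite chain of
regular leaves, each crossing the next. This is clear for leaves that pass
near a given point, and follows in general because $X$ is connected. So $g$
fixes all regular leaves pointwise, and their union is dense.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:rigid}]
Let $\mathcal R$ be the set of rectangles with two opposite singular
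corners, one of which is marked. It is nonempty: take $J$ with a singular
endpoint, and cut $R_J$ along the perpendicular through the singular point
on its far side.

The group $\Gamma_\phi$ has finitely many orbits on $\mathcal R$. Indeed,
by Lemma~\ref{l:rect} we can use $\Phi$ to bound the diameter, and then use
$N$ to move the marked corner into a fixed finite set. There are then
finitely many choices for the opposite corner, and the two corners
determine the rectangle.

An element of $G$ that preserves a member of $\mathcal R$ fixes all four
corners and preserves orientation. By Lemma~\ref{l:slide} it is trivial. So
$G$ acts freely on $\mathcal R$, and $[G:\Gamma_\phi]$ is at most the
number of orbits of $\Gamma_\phi$.
\end{proof}

\section{The kernel preserves the foliations}\label{s:kernel}

Two geodesic lines in $X$ \emph{link} if their four endpoints are distinct
and alternate around $S^1$. Linked lines intersect. The distance between
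two subsets of $X$ means the infimum of distances between their points.

\begin{lemma}[Recognizing leaves]\label{l:recognize}
A geodesic line $c$ lies in a horizontal leaf if and only if
$$\sup_{n\ge0}\,d(\Phi^na,\Phi^nb)<\infty$$
for all geodesic lines $a,b$ that link $c$. The same holds for vertical
leaves, with $n\le0$.
\end{lemma}

\begin{proof}
If $c$ is horizontal, then $a$ and $b$ are joined by a subarc of $c$, and
$\Phi$ contracts this arc.

Otherwise $c$ has a nonhorizontal straight piece. Choose regular horizontal
leaves $a,b$ that cross this piece and are joined by a short vertical
segment $J$. Both link $c$, since distinct rays from a point have distinct
endpoints. The segment $\Phi^nJ$ is a common perpendicular of $\Phi^na$ and
$\Phi^nb$. Distance is convex in a CAT(0) space, so
$d(\Phi^na,\Phi^nb)=\lambda^n\,\mathrm{length}(J)$, which is unbounded.
\end{proof}

\begin{proposition}[The kernel is small]\label{p:kernel}
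We have $K<G$, and $N$ has finite index in $K$.
\end{proposition}

\begin{proof}
Let $k\in K$ be represented by $f$. The maps
$x\mapsto\Phi^nf(\Phi^{-n}x)$, for $n\in\Z$, have the same constants as
$f$. By the definition of $K$ they send $1$ uniformly close to $N$. So by
\eqref{e:unif}, the homeomorphisms $\Phi^nk\Phi^{-n}$ are boundary maps of
quasi-isometries $u_n$ of $X$ with constants independent of $n$.

For each geodesic line $a$, let $a'$ be a geodesic line whose endpoints are
the $k$-images of those of $a$. The quasigeodesic $u_n(\Phi^na)$ has the
same endpoints as the geodesic $\Phi^na'$, so the two are uniformly
Hausdorff close by the Morse lemma. Hence there is a constant $B$ such that
$$B^{-1}d(\Phi^na,\Phi^nb)-B\ \le\ d(\Phi^na',\Phi^nb')\ \le\
B\,d(\Phi^na,\Phi^nb)+B$$
for all $a$, $b$ and $n$. Also $k$ preserves linking. By
Lemma~\ref{l:recognize}, a line $c$ is horizontal if and only if $c'$ is,
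and likewise for vertical lines.

Two points of $S^1$ belong to the same set $\partial\ell$, with $\ell$
horizontal, exactly when a horizontal line joins them. These sets are
disjoint by Lemma~\ref{l:disjoint}, so $k$ permutes them. The same holds
for vertical leaves, and so $k\in G$.

By Proposition~\ref{p:rigid}, $K\cap\Gamma_\phi$ has finite index in $K$.
By \eqref{e:KGamma}, this intersection is $N$.
\end{proof}

\section{Computing $\QI(\Gamma)$ and $\Comm(\Gamma)$}\label{s:end}

\subsection{Finite index}

\begin{proposition}\label{p:index}
The group $\Gamma$ has finite index in $Q$.
\end{proposition}

\begin{proof}
By Proposition~\ref{p:kernel}, $K$ is finitely generated, so it has
finitely many subgroups of index $[K:N]$. The group $Q$ permutes them by
conjugation. Hence the normalizer $Q_1=Q\cap\Aut(N)$ of $N$ has finite
index in $Q$.

Let $q=\partial f\in Q_1$. By Lemma~\ref{l:finite} there are integers $i>j$
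with $f(\Phi^i)^{-1}q\Phi^i=f(\Phi^j)^{-1}q\Phi^j$. Therefore
$$q\,\Phi^{i-j}q^{-1}=f(\Phi^i)f(\Phi^j)^{-1}\in\Gamma .$$
So the image of $q$ in $\Mod(\Sigma)$ conjugates a positive power of $\phi$
into $H$. By Lemma~\ref{l:schottky}, $H=\Gamma/N$ has finite index in
$Q_1/N$.
\end{proof}

\subsection{The commensurator}

\begin{proposition}\label{p:comm}
The natural map $\iota\colon\Comm(\Gamma)\to Q$ is an isomorphism, and $Q$
consists of all homeomorphisms of $S^1$ that commensurate $\Gamma$.
\end{proposition}

\begin{proof}
Let $\theta$ be an isomorphism between finite index subgroups of $\Gamma$.
The identity $\theta(\gamma x)=\theta(\gamma)\theta(x)$ shows that
$$\iota(\theta)\,\gamma\,\iota(\theta)^{-1}=\theta(\gamma)$$
for all $\gamma$ in the domain of $\theta$. So $\iota$ is injective.

If $h\in\Homeo(S^1)$ commensurates $\Gamma$, then conjugation by $h$
defines an element $\theta_h\in\Comm(\Gamma)$. The homeomorphism
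$h^{-1}\iota(\theta_h)$ centralizes a finite index subgroup of $N$, so
$h=\iota(\theta_h)\in Q$ by \eqref{e:cent}. Conversely, every element of
$Q$ commensurates $\Gamma$ by Proposition~\ref{p:index}. This gives both
the description of $Q$ and the surjectivity of $\iota$.
\end{proof}

\subsection{The orbifold}

\begin{proposition}\label{p:orbifold}
There is a smallest orbifold $\Orb_H$ covered by $\Sigma$ to which $H$
descends, and $\pi_1(\Orb_H)=K$.
\end{proposition}

\begin{proof}
By Lemma~\ref{l:action} and Proposition~\ref{p:kernel}, $K$ acts faithfully
on $X$ and preserves each foliation. Each transverse measure is
$N$-invariant, so we may average it over the finitely many cosets in $K/N$.
The averaged measures have full support and no atoms. They define a
$K$-invariant singular Euclidean structure on $X$, and hence an invariant
conformal structure. After uniformization, $K$ is a discrete cocompact
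group of isometries of the hyperbolic plane. So $X/K$ is an orbifold
covered by $\Sigma=X/N$, with fundamental group $K$. Since $\Gamma$
normalizes $K$, the group $H$ descends to it.

Now let $M$ be the fundamental group of any orbifold covered by $\Sigma$ to
which $H$ descends, and let $m\in M$. Since $\Gamma$ has finite index in
$M\Gamma$, the element $m$ commensurates $\Gamma$, and $m=\iota(\theta_m)$
as above. For $\gamma$ in the domain of $\theta_m$ we have
$$\theta_m(\gamma)\gamma^{-1}=m\,(\gamma m^{-1}\gamma^{-1})\in
M\cap\Gamma=N .$$
Thus $\pi\theta_m=\pi$ on a finite index subgroup of $\Gamma$, so $m\in K$.
Hence $M<K$.
\end{proof}

\subsection{Proof of Theorem \ref{t:main}}

Part (1) is contained in Proposition~\ref{p:comm}, and
Proposition~\ref{p:orbifold} provides the orbifold $\Orb_H$. The copy of
$H$ in $\Mod(\Orb_H)=\Out(K)$ is $K\Gamma/K$. So $\Gamma_\C$ consists of
the elements of $\Aut(K)$ that commensurate $K\Gamma$, or equivalently
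$\Gamma$.

Since $K$ is normal in $Q$, we have $Q<\Aut(K)$ inside $\Homeo(S^1)$.
Proposition~\ref{p:comm} now gives $Q=\Gamma_\C$, which proves (2).
Finally $[\C:H]=[Q:K\Gamma]\le[Q:\Gamma]$, and this is finite by
Proposition~\ref{p:index}. This proves (3). \qed

\section{Closing remarks}

\paragraph{Where the hypotheses are used.}
Branching of the tree $T$ is what forces quasi-isometries to respect
fibers. After that, Proposition~\ref{p:kernel} needs only one pseudo-Anosov
element. It therefore holds for every nonabelian free subgroup of finite
rank in $\Mod(\Sigma)$ that contains one, as also follows from
\cite{Mosher:fiber}. The rest of the Schottky condition enters the
computation only through Lemma~\ref{l:schottky}. Word hyperbolicity of
$\Gamma$ is never used.

\paragraph{Rigidity and classification.}
Theorem~\ref{t:main} is the main input for the quasi-isometric rigidity and
classification theorems in \cite[\S7.5]{FM:sbf}. The classification also
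uses a description of $\pi_1(\Orb_H)$ as the group of quasi-isometries that
coarsely preserve each fiber. Here that description is
Proposition~\ref{p:orbifold}.

\end{document}
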